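# A short proof of quenched exponential mixing for random Young towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Bahsoun, Ruziboev and Varandas proved quenched exponential decay of correlations for random Young towers with exponential tails over an ergodic driving system. We prove their theorem with two elementary lemmas and one induction. The proof uses no projective metric, Lasota–Yorke inequality, random coupling time or ergodic theorem. It constructs the equivariant measures and gives explicit non-random constants. Changing one numerical sequence gives the stretched exponential and polynomial rates.

## 1. Introduction

### Previous results

Young [Y1, Y2] introduced towers and bounded their mixing rates in terms of the tails of the return time. Random towers with i.i.d. driving were treated by coupling in [BBM, BBR].

The main theorem of Alves, Bahsoun, Ruziboev and Varandas [ABRV, Theorem 2.2] allows any invertible ergodic driving. For uniformly exponential tails, it bounds quenched correlations by $C_\omega\beta^n$, with $C_\omega$ finite almost surely. Its proof starts from the existence, uniqueness and qualitative mixing of the equivariant measures. Following Maume-Deschamps [M], it then uses a large deviation bound for returns and Lasota–Yorke inequalities to contract a three-parameter cone in the Hilbert metric. Finally, the ergodic theorem shows that contraction occurs with positive frequency.

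The simplest earlier approach that I know is the explicit coupling of Korepanov, Kosloff and Melbourne [KKM, §4]. Korepanov and Leppänen extended it to nonstationary systems with a first-return structure ([KL1, Theorem 3.8 and Remark 3.2]; see also [KL2]). Leppänen and Takahasi [LT] extended it to general inducing times. In its own frameworks this method already gives uniform constants, with exponential, stretched exponential and polynomial rates. It has four steps:

1. control log-Lipschitz densities;
2. prove recurrence to the base;
3. decompose a density into infinitely many pieces, each of which becomes the reference density on the base at its own time;
4. estimate the tail of the resulting random time.

### What is new

The contribution of this paper is the proof. We keep steps 1 and 2, as Lemmas 1 and 2, and **eliminate steps 3 and 4**.

We decide in advance how much mass $m_n$ is to remain at time $n$, and subtract the excess from the base. The only thing to check is that the base holds enough mass. A value on floor $\ell$ at time $n$ is a copy of a value on the base at time $n-\ell$, so it is at most a constant times $m_{n-\ell}$. If $m_n$ decreases slowly, it follows that at least half of the remaining mass returns within a fixed time. That pays for the next subtraction. The rate of mixing is then $m_n$ itself, and no coupling time has to be constructed or estimated. This is Proposition 3.

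Subtracting a common part of two densities is Doeblin's idea. For uniformly expanding maps it is used in [Z], [OSY] and [KKM, §3], and our argument shows that this simple form of it also works on towers. Lemmas 1 and 2 are versions of estimates in [KKM, §§3 and 4.2]. The bound by $m_{n-\ell}$ plays the role of the exponential weight in [Y1, ABRV] and of the Lyapunov function in Harris' theorem [HM]. No result from any of these papers is assumed below.

## 2. Setting and statement

We use the random towers of [ABRV]. Let $\sigma$ be an automorphism of a probability space $(\Omega,\mathbb P)$. It need not be ergodic.

For each $\omega$ we are given a subset $\Lambda_\omega$ of a measure space $(X,\lambda)$ with $\lambda(\Lambda_\omega)=1$. It carries a countable partition and a return time $R_\omega:\Lambda_\omega\to\{1,2,\dots\}$ that is constant on partition elements. The tower over $\omega$ is
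$$\Delta_\omega=\{(u,\ell):\ \ell\ge0,\ u\in\Lambda_{\sigma^{-\ell}\omega},\ R_{\sigma^{-\ell}\omega}(u)>\ell\}.$$
The points with second coordinate $\ell$ form *floor* $\ell$, and floor $0$ is the *base* $B_\omega$. The floors inherit the measure and the partitions. This gives a measure $\lambda_\omega$ on $\Delta_\omega$ and a partition $\mathcal P_\omega$, whose elements we call *atoms*.

The time remaining until the next return,
$$r(u,\ell)=R_{\sigma^{-\ell}\omega}(u)-\ell\ \ge 1,$$
is constant on atoms. The tower map $F_\omega:\Delta_\omega\to\Delta_{\sigma\omega}$ sends $(u,\ell)$ to $(u,\ell+1)$ if $r>1$, and into $B_{\sigma\omega}$ if $r=1$. Write $F^n_\omega=F_{\sigma^{n-1}\omega}\circ\dots\circ F_\omega$. We omit the fibre from the notation when the context determines it.

Fix $\gamma\in(0,1)$. For $x,y\in\Delta_\omega$, let $n_*\in\{0,1,\dots,\infty\}$ be the first time at which their orbits lie in different atoms. Put
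$$s(x,y)=\#\{0\le j<n_*:\ r(F^jx)=1\},\qquad d(x,y)=\gamma^{s(x,y)}\le1 .$$
For $x,y$ in the same atom,
$$d(x,y)=\gamma\, d(Fx,Fy)\ \text{ if } r=1,\qquad d(x,y)=d(Fx,Fy)\ \text{ if } r>1. \tag{1}$$
All functions below are measurable. Let $\|\varphi\|=\sup|\varphi|+\operatorname{Lip}\varphi$, where $\operatorname{Lip}\varphi$ is the Lipschitz constant for $d$ over pairs of points in the same atom.

The hypotheses are the following, for almost every $\omega$, with constants independent of $\omega$.

* **(P1)** $F_\omega$ maps each atom with $r=1$ bijectively onto $B_{\sigma\omega}$.
* **(P2)** On each such atom, $F_\omega$ has a positive Jacobian $J$, and $|J(x)/J(y)-1|\le D\,d(Fx,Fy)$.
* **(P3)** The *cylinders*, that is, the elements of the partitions $\bigvee_{j=0}^k(F_\omega^{j})^{-1}\mathcal P_{\sigma^j\omega}$ for $k\ge 0$, generate the σ-algebra of $\Delta_\omega$.
* **(P4)** There are $\varepsilon>0$ and positive integers $t_1,\dots,t_p$ with greatest common divisor $1$ such that $\lambda\{R_\omega=t_i\}\ge\varepsilon$ for each $i$.
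* **(P5)** $\lambda\{R_\omega>n\}\le\tau(n):=Ce^{-\theta n}$ for all $n\ge0$, where $\theta>0$.

After discarding an invariant null set, we may assume that these hold for every $\omega$. Note that
$$1\le\lambda_\omega(\Delta_\omega)\le M:=\sum_{\ell\ge0}\tau(\ell).$$

A family of measures $(\nu_\omega)$ is *measurable* if $\omega\mapsto\nu_\omega(E_\omega)$ is measurable for every measurable subset $E$ of the total space $\{(\omega,x):x\in\Delta_\omega\}$. Here $E_\omega$ is the section of $E$. Two such families are identified if they define the same measure on the total space. As in [ABRV], the family $(\lambda_\omega)$ and the skew product $(\omega,x)\mapsto(\sigma\omega,F_\omega x)$ are measurable.

**Conventions.** In [ABRV], (P2) is printed for atoms of the base and applied to all return branches; we state it as it is applied. The separation time there counts all iterates, not only returns, so it is at least $n_*-1\ge s-1$. The corresponding distance is therefore at most $d/\gamma$. Hence (P2) in that convention implies ours with $D/\gamma$ in place of $D$, and our norm is at most $\gamma^{-1}$ times the norm used there. The theorem below covers both conventions.

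> **Theorem A.** Assume (P1)–(P5). There is a unique measurable family of absolutely continuous probability measures $\mu_\omega=h_\omega\lambda_\omega$ with $(F_\omega)_*\mu_\omega=\mu_{\sigma\omega}$. There is $\beta\in(0,1)$, depending only on the constants in the hypotheses, such that for almost every $\omega$,
> $$\left|\int(\psi\circ F^n_\omega)\,\varphi\,d\lambda_\omega-\int\psi\,d\mu_{\sigma^n\omega}\int\varphi\,d\lambda_\omega\right|\le 24M\,\beta^n\,\|\varphi\|\,\|\psi\|_\infty \tag{2}$$
> for all $n\ge0$, all $\varphi$ on $\Delta_\omega$ with $\|\varphi\|<\infty$, and all bounded $\psi$ on $\Delta_{\sigma^n\omega}$.
>
> Moreover, $h_\omega$ is bounded above and below by positive constants independent of $\omega$. The family is fibrewise mixing: for all measurable $U\subset\Delta_\omega$ and $V_n\subset\Delta_{\sigma^n\omega}$,
> $$\mu_\omega\big(U\cap (F_\omega^{n})^{-1}V_n\big)-\mu_\omega(U)\,\mu_{\sigma^n\omega}(V_n)\to0 .$$

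This contains Theorems 2.1 and 2.2 of [ABRV], with a constant in place of the random variable $C_\omega$.

## 3. Loss of memory

Set $J=1$ on $\{r>1\}$. The transfer operator
$$Lf(x)=\sum_{Fy=x}\frac{f(y)}{J(y)}$$
takes functions on $\Delta_\omega$ to functions on $\Delta_{\sigma\omega}$. We write $L^n$ for its composition along $n$ consecutive fibres. Unmarked integrals are taken with respect to the reference measure of the fibre. The operator $L$ is linear and positive, and
$$\int\psi\,Lf=\int(\psi\circ F)\,f,\qquad Lf(u,\ell)=f(u,\ell-1)\quad(\ell\ge1). \tag{3}$$
In particular, it preserves integrals.

We may assume $D\ge1$. Put
$$\kappa=\frac{1-\gamma}2,\qquad a=\frac D\kappa,\qquad A=e^a .$$
Then $a>2$, $A>3$ and $\gamma a+D=(1-\kappa)a$.

Call $f:\Delta_\omega\to[0,\infty)$ **regular** if it is integrable and
$$f(x)\le e^{a\,d(x,y)}f(y)\quad\text{whenever $x,y$ lie in the same atom.}$$
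The constant function $1$ is regular. Multiplication by the indicator of a union of atoms preserves regularity.

**Lemma 1.** *Let $f$ be regular and let $0\le b\le\kappa\inf_BLf$. Then $g=Lf-b\mathbf 1_B$ is regular, and*
$$A^{-1}\int_Bg\ \le\ g\ \le\ A\int_Bg\qquad\text{on }B. \tag{4}$$
*In particular, this holds for $g=Lf$.*

*Proof.* Take any $x,y\in B$ and put $z=e^{a\,d(x,y)}\in[1,A]$. By (P1), each atom with $r=1$ contains exactly one preimage $x'$ of $x$ and one preimage $y'$ of $y$. By (1) and (P2),
$$\frac{f(x')}{J(x')}\le e^{(\gamma a+D)d(x,y)}\frac{f(y')}{J(y')}=z^{1-\kappa}\frac{f(y')}{J(y')} .$$
Summing gives $Lf(x)\le z^{1-\kappa}Lf(y)$. Since $Lf$ is integrable, it is therefore finite everywhere on $B$. By concavity, $z^{1-\kappa}\le z-\kappa(z-1)$. Hence
$$Lf(x)\le z\,Lf(y)-(z-1)b,\qquad\text{that is,}\qquad g(x)\le z\,g(y).$$
Also $g\ge0$. This proves regularity on $B$. Integrating in $x$ or in $y$ over $B$, which has measure $1$, gives (4). Above the base, $g$ is a copy of $f$ with the same atoms and distances, by (1) and (3). ∎

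**Lemma 2.** *For every integer $T\ge1$ there are an integer $N\ge1$ and a number $c\in(0,1)$ such that every regular $f$, on any fibre, satisfies*
$$\inf_BL^Nf\ \ge\ c\int_{\{r\le T\}}f .$$

*Proof.* Points with $r=j$ lie in the base after $j$ steps, so $\int_BL^jf\ge\int_{\{r=j\}}f$. By Lemma 1,
$$L^jf\ \ge\ A^{-1}\Big(\int_{\{r=j\}}f\Big)\mathbf 1_B\qquad(j\ge1). \tag{5}$$
With (P4), this gives $L^{t_i}\mathbf 1_B\ge(\varepsilon/A)\mathbf 1_B$ on every fibre.

Since $\gcd(t_1,\dots,t_p)=1$, there is $n_0\ge1$ such that every $n\ge n_0$ is a sum of $t_i$'s, with repetitions allowed. Such a sum has at most $n$ terms, so
$$L^n\mathbf 1_B\ge(\varepsilon/A)^n\mathbf 1_B\qquad(n\ge n_0).$$
Put $N=T+n_0$. For $1\le j\le T$, apply (5) to $f\mathbf 1_{\{r=j\}}$ and then apply $L^{N-j}$. Summing over $j$ proves the lemma with $c=A^{-1}(\varepsilon/A)^N$. ∎

### The prescribed mass

Choose $T\ge1$ so large that
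$$A\sum_{\ell\ge0}e^{\theta\ell/2}\,\tau(\ell+T)=\frac{ACe^{-\theta T}}{1-e^{-\theta/2}}\le\frac12 .$$
Take $N$ and $c$ from Lemma 2, and set
$$\delta=\min\{\kappa c/2,\ 1-e^{-\theta/2}\},\qquad m_n=(1-\delta)^{\lfloor n/N\rfloor}\ \ (n\ge0),\qquad m_n=1\ \ (n<0).$$
For $\ell\ge0$ we have $m_{k-\ell}\le(1-\delta)^{-\ell}m_k\le e^{\theta\ell/2}m_k$. Thus, for $k\in\{0,N,2N,\dots\}$,
$$0\le m_k-m_{k+N}\le\frac{\kappa c}{2}\,m_k, \tag{6}$$
$$A\sum_{\ell\ge0}m_{k-\ell}\,\tau(\ell+T)\le\frac12\,m_k. \tag{7}$$

Call $f$ **admissible** if it is regular, $\int f=1$ and $f\le A$. The function $\mathbf 1_B$ is admissible. By Lemma 1 and (3), $L$ preserves admissibility.

**Proposition 3.** *If $f$ and $g$ are admissible on the same fibre, then for all $n\ge0$,*
$$\int|L^nf-L^ng|\le2m_n,\qquad\text{and}\qquad|L^nf-L^ng|\le A\,m_{n-\ell}\ \text{ on floor }\ell .$$

*Proof.* Define
$$f_0=f,\qquad f_n=Lf_{n-1}-(m_{n-1}-m_n)\mathbf 1_B ,$$
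so that $\int f_n=m_n$. We claim that
$$f_n\text{ is regular, and }f_n\le A\,m_{n-\ell}\text{ on floor }\ell\text{ for every }\ell\ge0. \tag{8}$$
This holds for $n=0$. Let $n\ge1$ and suppose that it holds at all earlier times. We first check that $b=m_{n-1}-m_n$ satisfies $b\le\kappa\inf_BLf_{n-1}$.

If $N$ does not divide $n$, then $b=0$. Otherwise put $k=n-N$, so that $b=m_k-m_{k+N}$ and $Lf_{n-1}=L^Nf_k$. The part of floor $\ell$ where $r>T$ is a copy of a set $\{R>\ell+T\}$, and so has measure at most $\tau(\ell+T)$. By (8) at time $k$, and by (7),
$$\int_{\{r>T\}}f_k\le A\sum_{\ell\ge0}m_{k-\ell}\,\tau(\ell+T)\le\frac{m_k}2 .$$
Since $\int f_k=m_k$, Lemma 2 gives $\inf_BL^Nf_k\ge c\,m_k/2$. The required bound on $b$ is now (6).

Lemma 1 therefore shows that $f_n$ is regular and that $f_n\le A\int_Bf_n\le Am_n$ on $B$. For $\ell\ge1$,
$$f_n(u,\ell)=f_{n-1}(u,\ell-1)\le A\,m_{n-\ell}.$$
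This proves (8).

Define $g_n$ from $g$ in the same way. The subtracted terms are identical, so $L^nf-L^ng=f_n-g_n$. Both $f_n$ and $g_n$ are nonnegative, have integral $m_n$ and satisfy (8). Both estimates follow. ∎

## 4. Proof of Theorem A

**Existence.** Let $h^{(n)}_\omega=L^n\mathbf 1_{B_{\sigma^{-n}\omega}}$, an admissible function on $\Delta_\omega$. For $n'\ge n$, both $h^{(n)}_\omega$ and $h^{(n')}_\omega$ are images under $L^n$ of admissible functions on $\Delta_{\sigma^{-n}\omega}$. By Proposition 3, they differ by at most $Am_{n-\ell}$ on floor $\ell$. So $h_\omega^{(n)}$ converges pointwise to a function $h_\omega$.

We have $0\le h_\omega^{(n)}\le A$, $\lambda_\omega(\Delta_\omega)<\infty$, $L1<\infty$ and $Lh^{(n)}_\omega=h^{(n+1)}_{\sigma\omega}$. By dominated convergence, $h_\omega$ is admissible and $Lh_\omega=h_{\sigma\omega}$. Thus $\mu_\omega=h_\omega\lambda_\omega$ is an equivariant family of probability measures.

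**Decay of correlations.** Suppose $\|\varphi\|\le1$, and let $v$ be either $\varphi+2$ or the constant $2$. Then $1\le v\le3$, and on each atom
$$v(x)\le v(y)+d(x,y)\le e^{d(x,y)}v(y).$$
Also $1\le\int v\le3M$. Hence $v/\int v$ is admissible. Comparing it with $h_\omega$ in Proposition 3 gives
$$\int\Big|L^nv-h_{\sigma^n\omega}\int v\Big|\le6M\,m_n .$$
Since $\varphi=(\varphi+2)-2$, the triangle inequality and rescaling give, for every $\varphi$ of finite norm,
$$\int\Big|L^n\varphi-h_{\sigma^n\omega}\int\varphi\Big|\le12M\,m_n\,\|\varphi\| . \tag{9}$$
Put $\beta=(1-\delta)^{1/N}$. As $\delta<1/2$, we have $m_n\le2\beta^n$. By (3), the left side of (2) is at most $\|\psi\|_\infty$ times the left side of (9). This proves (2).

It remains to prove the other properties of $\mu$.

**Bounds on the density.** We know that $h_\omega\le A$. By (7) with $k=0$, every admissible $f$ satisfies $\int_{\{r>T\}}f\le1/2$. Lemma 2 then gives $h_\omega=L^Nh_{\sigma^{-N}\omega}\ge c/2$ on the base. Since $h_\omega(u,\ell)=h_{\sigma^{-\ell}\omega}(u,0)$, we get $c/2\le h_\omega\le A$ everywhere.

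**Measurability.** For a measurable subset $E$ of the total space,
$$\mu_\omega(E_\omega)=\lim_{n\to\infty}\lambda_{\sigma^{-n}\omega}\Big(B_{\sigma^{-n}\omega}\cap(F^n_{\sigma^{-n}\omega})^{-1}E_\omega\Big)$$
is a limit of measurable functions of $\omega$.

**Mixing.** The indicator of a cylinder determined by times $0,\dots,k$ has norm at most $1+\gamma^{-k}$. By (P3), these indicators span a dense subspace of $L^1(\lambda_\omega)$. The operators $\varphi\mapsto L^n\varphi-h_{\sigma^n\omega}\int\varphi$ have norm at most $2$ from $L^1$ to $L^1$. So (9) implies
$$\int\Big|L^n\varphi-h_{\sigma^n\omega}\int\varphi\Big|\to0\qquad\text{for every }\varphi\in L^1(\lambda_\omega). \tag{10}$$
Taking $\varphi=\mathbf 1_Uh_\omega$ gives fibrewise mixing.

**Uniqueness.** Let $(\nu_\omega)$ be another measurable equivariant family of absolutely continuous probability measures. Fix a measurable subset $E$ of the total space and put $G(\omega)=|\nu_\omega(E_\omega)-\mu_\omega(E_\omega)|$. Applying (10) to $\varphi=d\nu_\omega/d\lambda_\omega$ gives $G(\sigma^n\omega)\to0$ almost surely. Since $0\le G\le1$ and $\sigma$ preserves $\mathbb P$,
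$$\int G\,d\mathbb P=\int G\circ\sigma^n\,d\mathbb P\to0 .$$
So $G=0$ almost surely. As $E$ was arbitrary, the two families coincide. ∎

## 5. Other tails

This section is not needed for Theorem A. It shows that the same induction gives the other standard rates, known from [Y2, KKM, KL1] in their settings.

> **Theorem B.** Replace the function $\tau$ in (P5) by one of the following.
>
> 1. $\tau(n)=Ce^{-\theta n^\alpha}$, with $\theta>0$ and $0<\alpha<1$.
> 2. $\tau(n)=C(1+n)^{-q-1}$, with $q>0$.
>
> Then Theorem A holds with $24M\beta^n$ replaced by $Ke^{-\theta'n^\alpha}$ in the first case and by $K(1+n)^{-q}$ in the second. The constants $K,\theta'>0$ depend only on the constants in the hypotheses.

*Proof.* Sections 3 and 4 use the form of $\tau$ only to obtain $M<\infty$, (6) and (7). It therefore suffices to choose $T$, which determines $N$ and $c$, and then a sequence $w(j)\downarrow0$ with $w(0)=1$ such that
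$$m_n=w(\lfloor n/N\rfloor)\ \ (n\ge0),\qquad m_n=1\ \ (n<0)$$
satisfies (6) and (7). The rate is then given by (9).

*Case 1.* Choose $T$ with $AC\sum_{j\ge T}e^{-\theta j^\alpha/2}\le1/2$. Put
$$w(j)=e^{-\eta j^\alpha},\qquad\eta=\min\{\theta/2,\ \kappa c/2\}.$$
Subadditivity of $j\mapsto j^\alpha$ gives $w(j+1)\ge e^{-\eta}w(j)\ge(1-\eta)w(j)$, which implies (6). It also gives
$$m_{k-\ell}\le e^{\eta\ell^\alpha}m_k\le e^{\theta(\ell+T)^\alpha/2}m_k,$$
which implies (7).

*Case 2.* For real $t\ge1$ we have $\sum_{j\ge t}\tau(j)\le(C/q)t^{-q}$. Choose $T$ with $A(C/q)(2/T)^q\le1/4$. Put
$$w(j)=(1+\eta j)^{-q},\qquad\eta=\min\{1/T,\ \kappa c/(2q)\}.$$
Then $w(j+1)/w(j)\ge(1+\eta)^{-q}\ge1-q\eta$, which implies (6).

For (7), write $k=jN$. If $\ell\le k/2$, then $m_{k-\ell}\le w(\lfloor j/2\rfloor)\le2^qm_k$, because $\eta\le1$. If $\ell>k/2$, then $m_{k-\ell}\le1\le(1+k/T)^qm_k$. Therefore
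$$A\sum_{\ell\ge0}m_{k-\ell}\,\tau(\ell+T)\le\frac{AC}{q}\left[\Big(\frac2T\Big)^q+\Big(\frac{1+k/T}{T+k/2}\Big)^q\right]m_k\le\frac{2AC}q\Big(\frac2T\Big)^qm_k\le\frac{m_k}2 .$$
This is (7). ∎

As in [ABRV], the tail bounds here are uniform in $\omega$. We make no claim about the $\omega$-dependent tail bounds considered in [BBM, BBR].
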